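\documentclass[journal, onecolumn]{IEEEtran}

\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exam}[thm]{Example}

\newcommand{\supp}{\operatorname{supp}}

\begin{document}

\title{A Short Proof of the Rate Bound for\\ Sequential Locally Repairable Codes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Song, Cai and Yuen proved that a linear code which repairs any three
erasures one after another, reading at most $r$ symbols for each, has
rate at most $r^2/(r+1)^2$, and that this is tight. We prove the bound
by a single double count. Each nonzero entry of a matrix of local
parity checks is labelled $r$, $r+1$ or $2r+1$, so that every row sums
to at most $(r+1)^2$ and every column to at least $2r+1$. The same
method gives a short proof of the bound of Balaji, Kini and Kumar for
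any number of erasures. We also verify the punctured product
construction of Song, Cai and Yuen directly, which shows the tightness
for three erasures.
\end{abstract}

\section{Introduction}
In a distributed storage system, a failed node should be rebuilt from
only a few other nodes. Locally repairable codes \cite{Gopalan} provide
this: every code symbol can be computed from at most $r$ others. When
several nodes fail, they may be rebuilt in turn, so that a symbol
restored early can help with the later ones \cite{Prakash}. An $[n,k]$
linear code that handles any $t$ erasures in this way is called an
$(n,k,r,t)$-\emph{sequential locally repairable code} (SLRC).

The basic question is how large the rate of such a code can be. For
$t=2$, Prakash, Lalitha and Kumar \cite{Prakash} found the answer
$r/(r+2)$. For $t=3$, Song, Cai and Yuen \cite{SCY}, continuing
\cite{SY}, proved the tight bound
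\begin{equation}\label{main-bound}
\frac{k}{n}\leq\left(\frac{r}{r+1}\right)^2 .
\end{equation}

\subsection{Our Contribution}
We give a new proof of \eqref{main-bound}, valid over every field and
for every $r\geq1$. The whole proof consists of Lemma \ref{lem-H} and
the double count in Theorem \ref{thm-main}. It rests on the identity
\[
(r+1)^2=(2r+1)+r\cdot r ,
\]
which lets the two kinds of parity checks that occur carry the same
total label. As a result, we never need to know how many checks or
symbols there are of each kind.

We add two complements, on which the proof of \eqref{main-bound} does
not depend. First, the method extends to the known bound for general
$t$, and to nonlinear codes. Second, we give a short proof of the
theorem on the first construction of \cite{SCY}, which includes a code
attaining \eqref{main-bound} for each $r\geq2$.

\subsection{Related Work}
The proof in \cite{SCY} chooses a directed acyclic repair graph with
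the fewest sources and derives eight local properties of it. It then
divides the sources into four classes and estimates the numbers of
edges of three colours.

The closest work to ours uses parity-check matrices. Balaji, Prasanth
and Kumar \cite{BPK} took a basis of the low-weight dual codewords and
observed how the minimum distance restricts its columns of weight one
and two. They used this for a different bound, on the length of binary
codes with $t=3$. Lemma \ref{lem-H} and the forbidden patterns at the
start of the proof of Theorem \ref{thm-main} are taken from this
approach.

From the same matrix, Balaji, Kini and Kumar \cite{BKK17,BKK18}
determined the optimal rate for all $t$ and $r\geq3$. Their argument,
specialized to $t=3$, is the simplest earlier proof of
\eqref{main-bound} that we know. It puts the matrix into a staircase
block form, takes the block sizes as unknowns, derives a system of
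linear inequalities among them, and solves the system by elimination or
by linear programming. Our contribution is the labelling, which
replaces these steps by an inspection of one row and one column. The
labels play the part of a dual solution to a linear program, as is
usual in discharging arguments.

The repair capability of the full product of single-parity-check codes
was found in \cite{SY2}, and that of its punctured versions in
\cite{SCY}. Products of more general codes are studied in
\cite{Baghban}.

\subsection{Organization}
Section II contains the definition and the one lemma we need.
Section III proves \eqref{main-bound} and then extends it. Section IV
treats the construction, and Section V concludes.

\subsection{Notations}
We write $[n]=\{1,\dots,n\}$. The support $\supp(x)$ of a vector $x$ is
the set of its nonzero positions, and its weight is $|\supp(x)|$. A row
and a column of a matrix \emph{meet} if their common entry is nonzero.

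\section{Preliminary}
Let $\mathcal C$ be an $[n,k]$ linear code and let $r\geq1$. A
\emph{recovering set} of $i\in[n]$ is a set
$R\subseteq[n]\setminus\{i\}$ with $|R|\leq r$ such that, on
$\mathcal C$, the symbol $x_i$ is a fixed linear combination of the
symbols $x_j$, $j\in R$.

\begin{defn}[\cite{SCY}]\label{def-slrc}
The code $\mathcal C$ is an $(n,k,r,t)$-SLRC if every $E\subseteq[n]$
with $|E|\leq t$ has an ordering $i_1,\dots,i_{|E|}$ in which each
$i_\ell$ has a recovering set disjoint from
$\{i_\ell,\dots,i_{|E|}\}$.
\end{defn}

A \emph{local check} is a word of $\mathcal C^\perp$ of weight at most
$r+1$. Definition \ref{def-slrc} is equivalent to the following
condition.
\begin{itemize}
\item[$(*)$] For every nonempty $E\subseteq[n]$ with $|E|\leq t$, some
local check has exactly one nonzero position in $E$.
\end{itemize}
Indeed, the equation that repairs $i_1$ is such a check. Conversely,
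such a check repairs one element of $E$, and we can repeat with the
remaining elements.

\begin{lem}\label{lem-H}
Let $\mathcal C$ be an $(n,k,r,t)$-SLRC, and let the rows of the
$h\times n$ matrix $H$ be a maximal linearly independent set of local
checks. Then $h\leq n-k$, and any $j\leq t$ columns of $H$ together
meet at least $j$ rows.
\end{lem}
\begin{IEEEproof}
We have $h\leq\dim\mathcal C^\perp=n-k$. If $j\leq t$ columns meet
fewer than $j$ rows, they are linearly dependent, so $Hx=0$ for some
$x$ with $1\leq|\supp(x)|\leq t$. The rows of $H$ span all local
checks, so $x$ is orthogonal to all of them. But by $(*)$, some local
check has exactly one nonzero position in $\supp(x)$, and that check is
not orthogonal to $x$.
\end{IEEEproof}

\section{An Upper Bound on the Code Rate}

\subsection{Code Rate for $(n,k,r,3)$-SLRC}

\begin{thm}[Song, Cai and Yuen \cite{SCY}]\label{thm-main}
Every $(n,k,r,3)$-SLRC satisfies
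\[
\frac kn\leq\left(\frac{r}{r+1}\right)^2 .
\]
\end{thm}
\begin{IEEEproof}
Take $H$ from Lemma \ref{lem-H}, and call a row \emph{marked} if it
meets a column of weight one. No column is zero, no row meets two
columns of weight one, and no column of weight two meets two marked
rows. Otherwise, for $j=1,2,3$ respectively, some $j$ columns would
meet only $j-1$ rows.

Label the nonzero entries of $H$ as follows.
\begin{itemize}
\item In a marked row, the entry in the column of weight one gets
$2r+1$, and every other entry gets $r$.
\item In an unmarked row, every entry gets $r+1$.
\end{itemize}
A row has at most $r+1$ nonzero entries, so in both cases its labels
sum to at most $(2r+1)+r\cdot r=(r+1)^2$. The labels of a column sum to
at least $2r+1$: the sum is $2r+1$ for weight one, at least $r+(r+1)$
for weight two, and at least $3r$ for larger weight. Adding all labels
by columns and by rows gives
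\[
(2r+1)\,n\leq(r+1)^2h\leq(r+1)^2(n-k),
\]
that is, $(r+1)^2k\leq r^2n$.
\end{IEEEproof}

The conclusion says that the integer $r(n-k)-2k$ is at least $k/r$.
Rounding up twice gives the form stated in \cite{SY}, namely
$n\geq k+\lceil(2k+\lceil k/r\rceil)/r\rceil$.

\begin{exam}
Let $r=2$, and let $\mathcal C$ be the $[9,4]$ code of binary
$3\times3$ arrays whose horizontal and vertical lines all have even
parity. The three horizontal checks and two of the vertical checks form
a matrix $H$, with labels
\[
\left(\begin{array}{ccccccccc}
2&2&5&\cdot&\cdot&\cdot&\cdot&\cdot&\cdot\\
\cdot&\cdot&\cdot&2&2&5&\cdot&\cdot&\cdot\\
\cdot&\cdot&\cdot&\cdot&\cdot&\cdot&2&2&5\\
3&\cdot&\cdot&3&\cdot&\cdot&3&\cdot&\cdot\\
\cdot&3&\cdot&\cdot&3&\cdot&\cdot&3&\cdot
\end{array}\right).
\]
Every row sums to $9$ and every column to $5$, so each inequality in
the proof is an equality.
\end{exam}

\subsection{Code Rate for General $t$}
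The same double count proves the general bound. We group the rows into
the layers used in \cite{BKK17}, again without counting them. Put
$b_0=0$ and $b_d=r^{-1}+\dots+r^{-d}$, so that $rb_d=1+b_{d-1}$.

\begin{thm}[Balaji, Kini and Kumar \cite{BKK17,BKK18}]\label{thm-general}
Let $r\geq3$, $t\geq2$, $s=\lfloor t/2\rfloor$ and $\rho=b_s+b_{t-s}$.
Every $(n,k,r,t)$-SLRC satisfies $k/n\leq1/(1+\rho)$.
\end{thm}
\begin{IEEEproof}
Take $H$ from Lemma \ref{lem-H}. A row that meets a column of weight
one has \emph{depth} $1$, and we choose one such column as its
\emph{parent}. For $d=2,\dots,s$ in turn, give depth $d$ to each
remaining row that shares a column of weight two with a row of depth
$d-1$, and choose one such column as its parent. Distinct rows have
distinct parents. The rows left over are called \emph{deep}.

In a row of depth $d$, label the entry in its parent column
$\rho-b_{d-1}$, and the other nonzero entries $b_d$. In a deep row,
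label all nonzero entries $b_{t-s}$. The row sums are at most,
respectively,
\[
\rho-b_{d-1}+rb_d=1+\rho
\qquad\text{and}\qquad
(r+1)b_{t-s}=1+b_{t-s-1}+b_{t-s}\leq1+\rho .
\]

We claim that every column sums to at least $\rho$. The parent of a row
of depth $d$ sums to $(\rho-b_{d-1})+b_{d-1}=\rho$. For a column $c$
that is not a parent, there are three cases.

Case 1: $c$ has weight at least three. Its sum is at least
$3b_1=3/r\geq2/(r-1)>\rho$.

Case 2: $c$ has weight at most two and meets a deep row. By the
definition of depth, $c$ meets a second row, which is deep or has depth
$s$. Its sum is at least $b_{t-s}+b_s=\rho$.

Case 3: $c$ has weight at most two and meets no deep row. From each row
that $c$ meets, follow the parents back to depth $1$, and let $D$ be
the total number of distinct rows visited. Their parents and $c$ are
$D+1$ columns that meet only these $D$ rows, so $D\geq t$ by Lemma
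\ref{lem-H}. On the other hand, $D$ is at most the sum of the depths of
the rows that $c$ meets, which is at most $2s\leq t$. Hence $t=2s$, the
column $c$ meets two rows of depth $s$, and its sum is $2b_s=\rho$.

Therefore $\rho n\leq(1+\rho)h\leq(1+\rho)(n-k)$, which gives
$(1+\rho)k\leq n$.
\end{IEEEproof}

\begin{rem}
Both theorems also hold for a nonlinear code over an alphabet of size
$q$, with $k=\log_q|\mathcal C|$ and arbitrary repair functions. We
only need a matrix with row weights at most $r+1$ and the two
properties in Lemma \ref{lem-H}. It is supplied by the exchange
argument of \cite{SCY}, which we restate for lists.

Take a longest list $(i_1,R_1),\dots,(i_h,R_h)$ in which $R_\ell$ is a
recovering set of $i_\ell$, and $i_\ell$ lies in none of the earlier
sets $S_j=R_j\cup\{i_j\}$, $j<\ell$. Let $H$ be the incidence matrix of
$S_1,\dots,S_h$. The symbols outside $\{i_1,\dots,i_h\}$ determine
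$x_{i_1},\dots,x_{i_h}$ in turn, so $k\leq n-h$. Suppose that a set $E$
with $|E|\leq t$ intersected fewer than $|E|$ of the sets $S_\ell$.
Deleting those pairs and appending the $|E|$ steps that repair $E$
would give a longer list of the same kind, a contradiction.
\end{rem}

\section{Construction of $(n,k,r,t)$-SLRC}
We recall the first construction of \cite{SCY}. Let $r\geq2$ and
$1\leq t\leq2^m-1$. For $0\leq s\leq 2^m-1$, let
$\supp_m(s)\subseteq[m]$ be the set with
$s=\sum_{\ell\in\supp_m(s)}2^{\ell-1}$. The \emph{height} of a point
$\alpha\in\{0,\dots,r\}^m$ is the sum of $2^{\ell-1}$ over all $\ell$
with $\alpha_\ell=r$. Let $\Omega_t$ be the set of points of height at
most $t$. In particular, $\Omega_0=\{0,\dots,r-1\}^m$.

The binary code $\mathcal C_t^{(m)}$ has its symbols indexed by
$\Omega_t$. The symbols $x_\beta$, $\beta\in\Omega_0$, are free. Each
$x_\alpha$ is the sum of the $x_\beta$, $\beta\in\Omega_0$, such that
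$\beta_\ell=\alpha_\ell$ whenever $\alpha_\ell\neq r$.

\begin{thm}[Song, Cai and Yuen \cite{SCY}]\label{thm-constr}
The code $\mathcal C_t^{(m)}$ is an $(n,k,r,t)$-SLRC with
\[
k=r^m,\qquad n=\sum_{s=0}^t r^{\,m-|\supp_m(s)|}.
\]
\end{thm}

The proof adapts the familiar argument for the minimum distance of a
product code.

\begin{IEEEproof}
Exactly $r^{m-|\supp_m(s)|}$ points have height $s$, which gives $k$
and $n$. A \emph{line in direction $\ell$} is a set of $r+1$ points
that agree outside coordinate $\ell$. Consider such a line contained in
$\Omega_t$, and its point $\alpha$ with $\alpha_\ell=r$. The sum
defining $x_\alpha$ splits, according to the value of $\beta_\ell$,
into the sums defining the other $r$ symbols on the line. So every line
contained in $\Omega_t$ is the support of a local check.

Let $E\subseteq\Omega_t$ be nonempty, and suppose that no line
contained in $\Omega_t$ has exactly one point in $E$. By $(*)$, it
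suffices to show that $|E|>t$.

Choose $p_0\in E$ of least height. If its $\ell$th coordinate were $r$,
all other points of the line through $p_0$ in direction $\ell$ would be
lower. This line would then lie in $\Omega_t$ and have exactly one
point in $E$. Hence no coordinate of $p_0$ equals $r$.

For $s=1,\dots,t$ in turn, we find $p_s\in E$ that differs from $p_0$
exactly in the coordinates of $\supp_m(s)$. Pick $\ell\in\supp_m(s)$,
and take the line through $p_{s-2^{\ell-1}}$ in direction $\ell$. Its
points agree with $p_0$ outside $\supp_m(s)$, so their heights are at
most $s\leq t$. The line therefore lies in $\Omega_t$ and contains a
second point of $E$, which serves as $p_s$. The points $p_0,\dots,p_t$
are distinct, so $|E|>t$.
\end{IEEEproof}

For $m=2$ and $t=3$ we get $k=r^2$ and $n=(r+1)^2$. Thus Theorem
\ref{thm-main} is tight for every $r\geq2$.

\section{Conclusions and Future Work}
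The rate bound for three erasures follows from one labelling of a basis
of local checks, and a layered version of this labelling gives the
bound for all $t$ when $r\geq3$. The proof of Theorem \ref{thm-general}
uses $r\geq3$ only to obtain $\rho\leq3/r$ in Case 1. For $r=2$ this
inequality holds exactly when $t\leq4$. It would be interesting to find
labels that give the optimal rate for $r=2$ and $t\geq5$.

\end{document}
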